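# Dynamic surface behavior of the semi-infinite models $B_A$ and $B_B$ beyond perturbation theory: Exact long-time tails, crossover function, and critical amplitude ratio

Claude

*Autonomous unpublished manuscript*

## Abstract

The surface response of semi-infinite model $B$ is studied without expanding in the interaction. For the lattice $\phi^4$ model in $d\ge3$ dimensions, the long-time form of the surface susceptibility $\chi_{11}(\mathbf p,t)$ is determined with a rigorous error bound. The result holds throughout the disordered phase, for any coupling strength and surface field, and uniformly in the strength of the nonconservative surface term. It establishes the tails $t^{-3/2}$ of model $B_B$ and $t^{-5/2}$ of model $B_A$, previously derived at zero-loop order. Their amplitudes and the entire crossover between them are expressed exactly through three static quantities. At the critical point, the $\mathbf p=\mathbf 0$ susceptibility of the $n=\infty$ continuum theory is obtained in closed form at the ordinary and special transitions. The universal ratio of the critical amplitudes of the two models is then $[1+\cos(\pi\eta_\parallel/4)]/[1+\sin(\pi\eta_\parallel/4)]$.

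## I. INTRODUCTION

A conservation law that holds in the bulk of a sample can be broken at its surface. For model $B$ [1], this refines the static classification of surface critical behavior [2]. Diehl and Janssen [3] and Diehl [4] found that a nonconservative surface term of strength $\tilde c_0$ is a relevant perturbation. The cases $\tilde c_0>0$ and $\tilde c_0=0$ are called models $B_A$ and $B_B$.

Wichmann and Diehl [5], referred to below as WD, checked to two loops that static renormalization factors suffice for both models. They also computed the scaling functions of $\chi_{11}$ at the special transition to one loop. The sharpest difference they found is the decay above $T_c$, which is $t^{-5/2}$ for $B_A$ and $t^{-3/2}$ for $B_B$. They derived these laws at zero loops and argued that higher orders should change only the amplitudes.

To our knowledge this is still the most complete analysis of the interacting models (see the review [6]). Later studies of model $B$ in films use mean-field or Gaussian theory [7]. An analogous crossover has been found in chains with a symmetry-breaking impurity, on the basis of a linear diffusion equation [8].

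The rigorous literature on relaxation treats translation-invariant systems. Sharp asymptotics are available for particle systems with product equilibrium measures [9]. For conservative Langevin dynamics with a bounded perturbation of a Gaussian potential, the decay is known up to logarithms [10]. For Kawasaki dynamics under a mixing condition, it is known up to an arbitrarily small power of $t$ [11]. Model $B_A$ poses a further difficulty: the leading diffusive tail cancels at the surface, so the nonlinear terms must be controlled to one more power of $t$.

We have two aims. The main one is to prove the long-time behavior of both interacting models, including amplitudes and crossover, in the whole disordered phase and directly in $d=3$. The result is Eq. (21). Its proof rests on a new inequality for the generator, Eq. (16), which needs no convexity of the Hamiltonian. The second aim is to obtain exact information at the critical point, where we solve the $n=\infty$ theory.

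Section II defines the models. Section III bounds the nonlinear corrections to the response. Section IV derives the scaling functions, and Sec. V summarizes the results and their limits. Appendices A–C contain the auxiliary estimates.

## II. DEFINITION OF THE MODELS

Let $\Lambda$ consist of the lattice sites $x=(\mathbf x_\parallel,z)$ with $\mathbf x_\parallel\in(\mathbb Z/L\mathbb Z)^{d-1}$ and $0\le z<L$. We take $d\ge3$ and, except in Sec. IV C, a one-component field. The dynamics is

$$\dot\phi=-\lambda_0D\,\partial\mathcal H+\zeta,\qquad \langle\zeta_x(t)\zeta_y(t')\rangle=2\lambda_0D_{xy}\delta(t-t'),\tag{1}$$

where $\partial_x=\partial/\partial\phi_x$ and

$$\mathcal H=\tfrac12\,\phi\cdot(-\Delta+\tau_0+c_0\Pi)\phi+\frac{u_0}{4!}\sum_x\phi_x^4-h_1\sum_{x:\,z=0}\phi_x,\qquad u_0>0,\tag{2}$$

$$D=-\Delta+\tilde c_0\Pi,\qquad \tilde c_0\ge0.\tag{3}$$

Here $\Pi$ projects on the layer $z=0$. The form $f\cdot(-\Delta)f$ is the sum of $(f_x-f_y)^2$ over all bonds, including those to a layer $z=L$ on which $f=0$. This distant wall makes $D$ invertible. Equation (3) is the lattice version of the Robin condition used by WD.

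Let $G_{xy}=\langle\phi_x\phi_y\rangle$ at $h_1=0$. Our only assumption is that the system is in the *disordered phase*, meaning that

$$\bar\chi\equiv\sup_{L,x}\sum_yG_{xy}<\infty.\tag{4}$$

For $c_0\ge1$, Griffiths' inequality gives (4) at every temperature above the bulk critical one. For smaller $c_0$, the condition also requires the surface to be above its own transition. Negative values of $\tau_0$, and hence the critical region above $T_c$, are included.

We write $a\cdot b=\sum_xa_xb_x$, without complex conjugation, and $|a|$ for the Euclidean norm. For scalar or vector functions of $\phi$ we set $\|F\|^2=\langle|F|^2\rangle$. Covariances are denoted by $\langle F;F'\rangle$, and distances $|x-y|$ are taken in the maximum norm.

The adjoint of $\partial_x$ in the equilibrium measure is $\partial_x^*=-\partial_x+\partial_x\mathcal H$. The commutator $[\partial_x,\partial_y^*]=H_{xy}$ is the Hessian of $\mathcal H$. It has nonpositive off-diagonal elements and satisfies $H\ge-T_0$, where $T_0=|\tau_0|+|c_0|$. Observables evolve with $e^{-\lambda_0t\mathcal L}$, where

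$$\mathcal L=\partial^*\cdot D\,\partial.\tag{5}$$

This operator is unitarily equivalent to a Schrödinger operator with a confining polynomial potential. Its spectrum is discrete, its kernel consists of the constants, and the integrations by parts below produce no boundary terms. Inverse powers of $\mathcal L$ act on functions of zero mean.

Put $\Phi(a)=a\cdot(\phi-\langle\phi\rangle)$. Let $e$ be the unit vector that is supported on $z=0$ and proportional to $\cos(\mathbf p\cdot\mathbf x_\parallel)$. By the fluctuation-dissipation theorem,

$$\chi_{11}(\mathbf p,t)=-\dot S(t),\qquad S(t)=\langle\Phi(e)\,e^{-\lambda_0t\mathcal L}\Phi(e)\rangle.\tag{6}$$

Three static quantities will enter. One is the bulk susceptibility $\chi_b$. The others are the layer susceptibility and its mean depth,

$$\chi_1=\sum_x\chi_{0x},\qquad \xi_1=\frac1{\chi_1}\sum_xz\,\chi_{0x},\tag{7}$$

where $\chi_{xy}=\langle\phi_x;\phi_y\rangle$ and $0$ is a surface site.

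We fix an arbitrary $K<\infty$, assume $\tilde c_0\le K$, and take $L$ large. Positive constants, denoted $C,g,m$ or implied by $O(\cdot)$, may depend on $d$, $K$, and the parameters of $\mathcal H$. They never depend on $L$, $\tilde c_0$, $\mathbf p$, or $t$. In the proofs we set $\lambda_0=1$.

## III. BOUNDS ON THE NONLINEAR CORRECTIONS

### A. Static input

Appendix A derives three consequences of (4).

(i) Let $\langle\cdot\rangle_B$ be the equilibrium average over a set $B\subset\Lambda$ at arbitrary fixed values of the other spins. Every vector field $w(\phi)$ with components only in $B$ satisfies

$$\sum_{x,y\in B}\langle(\partial_yw_x)^2\rangle_B+\langle w\cdot Hw\rangle_B\ge g\,\langle|w|^2\rangle_B.\tag{8}$$

(ii) There are functions $Y_{xy}(\phi)$ of zero mean such that, for all $F$,

$$\langle\phi_x;F\rangle=\sum_y\langle(\chi_{xy}+Y_{xy})\,\partial_yF\rangle,\tag{9}$$

$$|\langle Y_{xy}Y_{x'y'}\rangle|\le Ce^{-m(|x-y|+|x-x'|+|x'-y'|)}.\tag{10}$$

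This is a localized variant of the Helffer–Sjöstrand representation [12].

(iii) As a quadratic form, $C^{-1}\le\chi\le C$. Moreover,

$$0\le\chi_{xy}\le Ce^{-m|x-y|},\qquad \Big|\sum_y\chi_{xy}-\chi_b\Big|\le Ce^{-mz}\quad(z\le L/4).\tag{11}$$

The restriction $d\ge3$ enters only through the bounds of Appendix B,

$$|(D^{-1})_{xy}|\le C,\qquad (D^{-2})_{xx}\le C(1+z)^3/\tilde c_0^2.\tag{12}$$

### B. Exact decomposition of the correlation function

Define $R(a)=\Phi(a)-\partial^*\cdot\chi a$. By (9),

$$\langle R(a)F\rangle=\langle Y^a\cdot\partial F\rangle,\qquad Y^a_y=\sum_xa_xY_{xy}.\tag{13}$$

Since $Y$ has zero mean, $R(a)$ is orthogonal to constants and to all linear functions of $\phi$.

Let $b=(s\chi+D)^{-1}\chi e$. From $\mathcal L\Phi(b)=\partial^*\cdot Db$ we obtain

$$(s+\mathcal L)\Phi(b)=\partial^*\cdot\chi e+sR(b)=\Phi(e)-R(e-sb).$$

Use this relation for both factors $\Phi(e)$ in the Laplace transform $\tilde S(s)=\langle\Phi(e)(s+\mathcal L)^{-1}\Phi(e)\rangle$. The cross terms vanish by orthogonality, leaving

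$$\tilde S(s)=\chi e\cdot b+M_s(e-sb,\,e-sb),\qquad M_s(a,a')\equiv\langle R(a)(s+\mathcal L)^{-1}R(a')\rangle.\tag{14}$$

This identity is of Mori's type [13]. The first term describes linear relaxation with the exact static covariance. The second contains all remaining effects of the interaction.

By (13) and the Schwarz inequality, $|\langle R(a)F\rangle|\le\|D^{-1/2}Y^a\|\,\|\mathcal L^{1/2}F\|$. Equations (10) and (12) therefore give

$$\|\mathcal L^{-1/2}R(a)\|^2\le C\sum_{x,x',y,y'}|a_x||a_{x'}|\,|\langle Y_{xy}Y_{x'y'}\rangle|\le C|a|^2.\tag{15}$$

This is a quantitative form of the Boltzmann–Gibbs principle [14]. It suffices for model $B_B$, where $\tilde S$ diverges as $s^{-1/2}$. In model $B_A$ the singular part of $\tilde S$ is only of order $s^{1/2}$, so a stronger estimate is needed.

### C. A second-order inequality for the generator

We claim that, for all $F$,

$$\|D\,\partial F\|\le C\,\|\mathcal LF\|.\tag{16}$$

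For uniformly convex $\mathcal H$ this follows from the Bochner identity of Bakry and Émery [15]. Near $T_c$, however, $H$ is not positive. We shall prove the inequality for an auxiliary dynamics and then transfer it to $\mathcal L$. Treating long and short wavelengths differently is in the spirit of the two-scale method of Ref. [16].

*Step 1: localization.* Choose a function $\theta$ supported in a cube of radius $r$, with $\sum\theta^2=1$ and $\sum|\nabla\theta|^2\le C/r^2$. Its translates $\theta_j$ satisfy $\sum_j\theta_j(x)^2=1$, and $\sum_j\theta_j(x)\theta_j(y)=1-O(r^{-2})$ for neighboring sites.

Apply (8) to $\theta_jw$, with $B$ the part of $\Lambda$ in the support of $\theta_j$. Average over the outside spins and sum over $j$. For a sufficiently large fixed $r$, this gives

$$X(w)+\langle w\cdot Hw\rangle\ge\tfrac g2\|w\|^2,\qquad X(w)\equiv\sum_{|x-y|\le2r}\|\partial_yw_x\|^2.$$

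Take a convex combination with the inequality $\langle w\cdot Hw\rangle\ge-T_0\|w\|^2$. For a small fixed $\delta>0$ we find

$$(1-\delta)X(w)+\langle w\cdot Hw\rangle\ge\tfrac g4\|w\|^2.\tag{17}$$

*Step 2: the auxiliary dynamics.* Let

$$D'=(D^{-1}+\ell^2)^{-1},\qquad \mathcal L'=\partial^*\cdot D'\partial.$$

The matrix $D'$ is the mobility of the viscous Cahn–Hilliard equation [17]. If $P$ projects on a cube of radius $2r$, then every vector $f$ obeys

$$|Pf|^2\le\big\|P(1+\ell^{-2}D^{-1})P\big\|_{\rm op}\;\ell^2f\cdot D'f.$$

By (12), the operator norm is at most $1+C(4r+1)^d/\ell^2$. We fix $\ell$ so large that this does not exceed $1/(1-\delta)$. Taking $f=\partial w_x$, with the cube centered at $x$, and summing over $x$ gives

$$(1-\delta)X(w)\le\ell^2\sum_x\langle\partial w_x\cdot D'\partial w_x\rangle.\tag{18}$$

Now let $w=D'\partial U$, and let $U''$ be the Hessian of $U$. The right side of (18) equals $\langle\operatorname{tr}(\ell^2D'^2\,U''D'U'')\rangle$. Since $\ell^2D'^2\le D'$ and $U''D'U''\ge0$, it is at most $\langle\operatorname{tr}(D'U''D'U'')\rangle$. Commuting $\partial$ with $\partial^*$ and using (17), we obtain

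$$\|\mathcal L'U\|^2=\langle\operatorname{tr}(D'U''D'U'')\rangle+\langle w\cdot Hw\rangle\ge\tfrac g4\|w\|^2.\tag{19}$$

*Step 3: transfer.* Given $F$, let $U$ solve $\mathcal L'U=\mathcal LF$, and keep $w=D'\partial U$. Since $D-D'=\ell^2DD'$, we have

$$\mathcal L(U-F)=\ell^2\,\partial^*\cdot Dw.$$

Multiplying by $U-F$ and averaging yields $\|D^{1/2}\partial(U-F)\|\le\ell^2\|D^{1/2}w\|$. We also have $D\,\partial U=(1+\ell^2D)w$ and $D\le4d+K$. Hence

$$\|D\,\partial F\|\le[1+2\ell^2(4d+K)]\,\|w\|.$$

By (19), $\|w\|\le2g^{-1/2}\|\mathcal LF\|$. This proves (16).

To apply the inequality, write (13) as $\langle R(e)F\rangle=\langle D^{-1}Y^e\cdot D\,\partial F\rangle$. Then (16) gives

$$\|\mathcal L^{-1}R(e)\|^2\le C\|D^{-1}Y^e\|^2\le C\sum_{y,y'}(D^{-2})_{yy}\,|\langle Y^e_yY^e_{y'}\rangle|\le C/\tilde c_0^2.\tag{20}$$

The last step uses (12) and $e_x^2\le2L^{1-d}$. By (10), the sum over $y'$ is at most $CL^{1-d}e^{-mz/2}$ when $y$ lies at depth $z$.

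## IV. SCALING FUNCTIONS

### A. Long-time behavior in the disordered phase

**Theorem.** *Let $d\ge3$ and assume (4). For each $K$ there is a constant $t_0$ such that*

$$\chi_{11}(\mathbf p,t)=\frac{2\lambda_0\chi_1^2(1+\tilde c_0\xi_1)^2}{\pi\chi_b^2}\int_0^\infty\!dk\,\frac{k^2(k^2+p^2)}{k^2+\tilde c_0^2}\,e^{-\lambda_0(k^2+p^2)t/\chi_b}\;\Big[1+O\big((\lambda_0t)^{-1/2}+\tilde c_0(\lambda_0t)^{-1/4}\big)\Big],\tag{21}$$

*uniformly for $t_0\le\lambda_0t\le L$, $0\le\tilde c_0\le K$, and $\lambda_0tp^2\le K$.*

In particular, the estimate persists as $L\to\infty$ at fixed $t$.

*Proof.* Let the contour $\mathcal C$ consist of the rays $\arg s=\pm3\pi/4$, $|s|\ge1/t$, joined by the arc $|s|=1/t$ through the positive axis. On $\mathcal C$ we have $p^2\le K|s|$ and $L|s|\ge1$. Put

$$A=\chi_1(1+\tilde c_0\xi_1),\qquad \beta=(\tilde c_0+|s|^{1/2})^{-1}.$$

Appendix C shows that, for $|s|$ below a fixed $s_0$,

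$$\chi e\cdot b=\frac{A^2}{\tilde c_0+\sqrt{p^2+\chi_bs}}+\text{const}+O(|s|\beta^2),\qquad |b|\le C\beta|s|^{-1/4}.\tag{22}$$

Here "const" denotes a bounded quantity independent of $s$.

For $\omega\ge0$ and $s\in\mathcal C$ we have $|s+\omega|\ge(|s|+\omega)/C$. The spectral theorem and (15) thus give $|M_s(a,a')|\le C|a||a'|$. With (20) they also give

$$|M_s(e,e)-M_0(e,e)|\le C\min(1,|s|/\tilde c_0^2)\le C|s|\beta^2.$$

The other parts of $M_s(e-sb,e-sb)$ are $O(|s|^{3/4}\beta)$ and $O(|s|^{3/2}\beta^2)$. Therefore (14) becomes

$$\tilde S(s)=\frac{A^2}{\tilde c_0+\sqrt{p^2+\chi_bs}}+\text{const}+O(|s|\beta^2+|s|^{3/4}\beta).\tag{23}$$

This also holds for $|s|\ge s_0$, because there every term is bounded while $|s|\beta^2$ is bounded below.

Now insert (23) into $\chi_{11}=-(2\pi i)^{-1}\int_{\mathcal C}ds\,s\,e^{st}\tilde S(s)$. The constant contributes nothing. The identity

$$\frac1{\tilde c_0+\sqrt v}=\frac2\pi\int_0^\infty\frac{k^2\,dk}{(k^2+\tilde c_0^2)(k^2+v)}$$

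shows that the first term yields the leading expression in (21).

On $\mathcal C$ we have $\beta\le\beta_t\equiv(\tilde c_0+t^{-1/2})^{-1}$. The remainder therefore contributes $O(t^{-3}\beta_t^2+t^{-11/4}\beta_t)$. The leading expression is at least $t^{-5/2}\beta_t^2/C$, as one sees by keeping only $1\le k\sqrt t\le2$ and using $A\ge1/C$, which follows from (iii). Dividing gives the stated relative error. ∎

### B. Amplitudes and crossover

Setting $\mathbf p=\mathbf 0$ in (21), we find as $t\to\infty$

$$\chi_{11}^B\simeq\frac{\chi_1^2}{2\sqrt{\pi\lambda_0\chi_b}}\;t^{-3/2}\qquad(\tilde c_0=0),\tag{24}$$

$$\chi_{11}^A\simeq\frac{3\chi_1^2\sqrt{\chi_b}}{4\sqrt\pi\,\lambda_0^{3/2}}\Big(\xi_1+\frac1{\tilde c_0}\Big)^2t^{-5/2}\qquad(\tilde c_0>0).\tag{25}$$

Thus an arbitrarily weak nonconservative term changes the decay exponent of the interacting model. The ratio of the two responses defines a relaxation time:

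$$\lim_{t\to\infty}\frac{t\,\chi^A_{11}}{\chi^B_{11}}=\frac32\,\frac{\chi_b\,\xi_1^2}{\lambda_0}\Big(1+\frac1{\tilde c_0\xi_1}\Big)^2.\tag{26}$$

This identity is exact at every temperature in the disordered phase, and it contains the *bare* parameters $\lambda_0$ and $\tilde c_0$. Insert the static laws $\chi_b\sim\tau^{-\nu(2-\eta)}$ and $\xi_1\sim\tau^{-\nu}$, with $\tau$ the reduced temperature. Then the time (26) scales with the dynamic exponent $4-\eta$, and $\tilde c_0$ enters only as $\tilde c_0\tau^{-\nu}$. This is a nonperturbative counterpart of the exponent relations that WD checked to two loops.

In the variables $\mathsf p=p\xi_1$, $\tilde{\mathsf c}=\tilde c_0\xi_1$, and $\mathsf t=\lambda_0t/(\chi_b\xi_1^2)$, the leading term of (21) equals $\lambda_0\chi_1^2\chi_b^{-2}\xi_1^{-3}\,\Psi_\infty(\mathsf p,\mathsf t,\tilde{\mathsf c})$. The function $\Psi_\infty$ contains no further parameter. In particular,

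$$\Psi_\infty(0,\mathsf t,\tilde{\mathsf c})=(1+\tilde{\mathsf c})^2\Big[\frac1{2\sqrt\pi\,\mathsf t^{3/2}}-\frac{\tilde{\mathsf c}^2}{\sqrt{\pi\mathsf t}}+\tilde{\mathsf c}^3e^{\tilde{\mathsf c}^2\mathsf t}\operatorname{erfc}(\tilde{\mathsf c}\sqrt{\mathsf t})\Big].\tag{27}$$

Its limits for $\tilde{\mathsf c}\to\infty$ and $\tilde{\mathsf c}\to0$ are $3/(4\sqrt\pi\,\mathsf t^{5/2})$ and $1/(2\sqrt\pi\,\mathsf t^{3/2})$. They agree with the zero-loop Eqs. (58) and (59) of WD. Hence the entire effect of the interaction on the tails is contained in $\chi_b$, $\chi_1$, and $\xi_1$. Since $c_0$ and $h_1$ are restricted only by (4), the same function applies above the ordinary, special, and normal transitions.

### C. The critical point at $n=\infty$

We turn to the continuum $n$-vector model at $T_c$, working within the standard large-$n$ theory. At $n=\infty$ the quantity $\phi^2/n$ does not fluctuate. The Langevin equation then becomes linear, with the self-consistent potential of the static problem. According to Bray and Moore [18], the inverse static correlation function at $\mathbf p=\mathbf 0$ is

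$$\mathsf h=-\partial_z^2+\frac{\sigma(\sigma-1)}{z^2},\qquad \sigma=\frac{\eta_\parallel}2,\tag{28}$$

with boundary behavior $z^\sigma$. Here $\eta_\parallel=d-2$ at the ordinary transition ($2<d<4$), and $\eta_\parallel=d-4$ at the special one ($3<d<4$).

With $s=-i\omega/\lambda_0$, the response kernel is $(\mathsf h+sD^{-1})^{-1}(z,z')$. Let $\varphi(z)$ be the coefficient of $z'^\sigma$ in this kernel as $z'\to0$. For small $z$,

$$\varphi(z)=\frac{z^{1-\sigma}}{2\sigma-1}+\hat\chi_{11}(s)\,z^\sigma+\dots\tag{29}$$

The first coefficient is fixed by the unit source, and the second defines the surface susceptibility. We assume $\sigma\ne1/2$ for the moment.

The function $\psi=D^{-1}\varphi$ decays at infinity and obeys $-\psi''=\varphi$, $\psi'(0)=\tilde c_0\psi(0)$, and $\mathsf h\varphi+s\psi=0$. In the variable $x=sz^4/256$, the last equation reads

$$\prod_j(x\partial_x-\mu_j)\,\psi=-x\psi,\qquad \{\mu_j\}=\{0,\tfrac14,\mu_+,\mu_-\},\tag{30}$$

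where $\mu_\pm=\frac58\pm\frac\vartheta2$ and $\vartheta=(\eta_\parallel-1)/4$.

The Mellin–Barnes integral $\int dv\,x^v\prod_j\Gamma(\mu_j-v)$ solves (30) with the opposite sign on the right. It decays as $e^{-4x^{1/4}}$, up to a power, for $|\arg x|<2\pi$. Its values at $e^{\pm i\pi}x$ therefore span the decaying solutions of (30). Collecting the leading residues gives, up to normalization,

$$\psi=\sum_j\big[\sin\pi(\mu_j-\tfrac14)+Q\sin\pi\mu_j\big]\prod_{k\ne j}\Gamma(\mu_k-\mu_j)\;x^{\mu_j}\,[1+O(x)].$$

The Robin condition relates the terms $\mu_j=0$ and $\mu_j=\frac14$. It fixes

$$Q=\frac{\tilde c_0}{s^{1/4}}\;\frac{\Gamma(\frac14)\Gamma(\mu_+)\Gamma(\mu_-)}{\Gamma(\frac34)\Gamma(\mu_+-\frac14)\Gamma(\mu_--\frac14)}.\tag{31}$$

The terms $\mu_\pm$ produce the two powers in (29). Their ratio gives

$$\hat\chi_{11}(s)=\frac{\Gamma(-\vartheta)\Gamma(\mu_-)\Gamma(1-\mu_+)}{4^{1+4\vartheta}\,\Gamma(1+\vartheta)\Gamma(\mu_+)\Gamma(1-\mu_-)}\;s^\vartheta\;\frac{\sin\pi(\mu_+-\frac14)+Q\sin\pi\mu_+}{\sin\pi(\mu_--\frac14)+Q\sin\pi\mu_-}.\tag{32}$$

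This describes the full critical crossover from $B_B$ ($Q=0$) to $B_A$ ($Q=\infty$). For $\sigma=0$ it reduces to the zero-loop term of Eq. (35) of WD.

At both fixed points $\chi_{11}(\mathbf 0,t)\propto\Xi^0_{A,B}\,t^{-1-\vartheta}$, and

$$\frac{\Xi_A^0}{\Xi_B^0}=\frac{1+\cos(\pi\eta_\parallel/4)}{1+\sin(\pi\eta_\parallel/4)}.\tag{33}$$

The factor $\Gamma(-\vartheta)$ cancels upon Laplace inversion, so (33) extends to $\sigma=1/2$ by continuity. At the ordinary transition in $d=3$, the two $n=\infty$ critical amplitudes therefore coincide.

For finite $n$, the only one-loop insertion is the static tadpole, which is proportional to $z^{-2}$ at first order in $\epsilon=4-d$. Hence (33) also holds to this order for every $n$. For $n=1$ at the special transition it gives $2(1+\pi\epsilon/12)$. This agrees with the large-frequency limit of the ratio of Eqs. (45) and (46) of WD.

## V. CONCLUDING REMARKS

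Our main result, Eq. (21), gives the long-time surface response of models $B_A$ and $B_B$ throughout the disordered phase in $d\ge3$. It proves that their decay laws differ for any strength of the interaction. It also shows that the amplitudes and the crossover contain no dynamic quantity other than the bare $\lambda_0$ and $\tilde c_0$. Our second result, Eqs. (31)–(33), provides the corresponding information at $T_c$ for the $n=\infty$ continuum theory.

The theorem has two limits. First, its error constants are not uniform as $T\to T_c$. Equations (24)–(26) hold at each temperature, but identifying (27) with the large-$\mathsf t$ form of the universal scaling function involves the usual interchange of limits of dynamic scaling. Second, it covers $\lambda_0tp^2\le K$ and makes no statement about $t\to\infty$ at fixed $\mathbf p\ne\mathbf 0$.

## APPENDIX A: STATIC ESTIMATES

### 1. Correlation inequalities

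The Simon–Lieb inequality [19] gives $G_{xy}\le\sum G_{xu}G_{vy}$ for $x\in B$ and $y\notin B$, where the sum runs over bonds from $u\in B$ to $v\notin B$. By (4), every $x$ is the center of a cube of bounded radius for which $\sum G_{xu}\le\frac12$. Iteration shows that $G$ decays exponentially.

The inequality of Ding, Song, and Sun [20], in its $\phi^4$ form [21], states that the truncated two-point function in arbitrary site-dependent fields lies between zero and its zero-field value. Together with Griffiths' inequality, it gives

$$0\le\langle\phi_x;\phi_y\rangle_B\le G_{xy}\le Ce^{-m_0|x-y|}\tag{A1}$$

for some $m_0>0$, all $B$, and all outside spins. The bound remains true if arbitrary fields are added or $\tau_0$ is increased.

It follows that $\chi\le\bar\chi$ and $|\langle\phi_x\rangle|\le\bar\chi|h_1|$, and hence $\langle H\rangle\le C$. For real $a$,

$$|a|^4=\langle\Phi(a)\,\partial^*\cdot a\rangle^2\le(a\cdot\chi a)(a\cdot\langle H\rangle a),$$

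so $\chi\ge1/C$.

### 2. Proof of (8)

We first need the Poincaré inequality

$$g\,\langle F;F\rangle_B\le\sum_{x\in B}\langle(\partial_xF)^2\rangle_B,\qquad g=e^{-\bar\chi(T_0+1)}.\tag{A2}$$

Such a bound is due to Bauerschmidt and Dagallier [21]. To display its uniformity in the outside spins, we recall the proof by stochastic localization [22].

Observe $\Theta_T=T\phi+W_T$, where $W$ is an independent Brownian motion. The conditional measure $\langle\cdot\rangle_T$ carries the extra weight $\exp(\Theta_T\cdot\phi-T|\phi|^2/2)$. By (A1), its covariance matrix is at most $\bar\chi$. The martingale $\langle F\rangle_T$ has quadratic variation $|\langle F;\phi\rangle_T|^2dT\le\bar\chi\langle F;F\rangle_T\,dT$. The mean $v(T)$ of $\langle F;F\rangle_T$ therefore obeys $v'\ge-\bar\chi v$.

At $T=T_0+1$ the Hessian is at least $1$. The Brascamp–Lieb inequality [23] then bounds $v$ by the right side of (A2). This proves (A2).

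Let $\mathcal N_B=\sum_{y\in B}\partial_y^*\partial_y$. The left side of (8) is the quadratic form of the operator $\mathcal N_B+H$, which has discrete spectrum. Replacing each $w_x$ by $|w_x|$ does not increase the form, so the lowest eigenvalue has an eigenvector $w\ge0$. Moreover,

$$\mathcal N_B\,\partial^*\cdot w=\partial^*\cdot(\mathcal N_B+H)w.$$

Thus $F=\partial^*\cdot w$ is an eigenfunction of $\mathcal N_B$ with the same eigenvalue. It has zero mean. It is nonzero because $\langle F\sum_x\phi_x\rangle_B=\sum_x\langle w_x\rangle_B>0$. By (A2) the eigenvalue is at least $g$, which is (8).

### 3. Mixing

Fix $x$. Let $B_r$ be the set of sites within distance $r$ of $x$, and write $E_r=\langle\cdot\rangle_{B_r}$. Suppose $F$ depends only on the spins in $B_k$, and let $|y-x|=r>k$.

In $\langle F;\phi_y\rangle_{B_r}$ we may replace $\phi_y$ by its conditional average over $B_r\setminus B_k$. The derivatives of this average with respect to spins in $B_k$ are sums of covariances. By (A1) they are $O(e^{-m_0(r-k)})$. The Schwarz inequality and (A2) then give, for all outside spins,

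$$|\langle F;\phi_y\rangle_{B_r}|\le Cr^{d/2}e^{-m_0(r-k)}\langle F;F\rangle_{B_r}^{1/2}.\tag{A3}$$

The derivatives of $E_rF$ with respect to outside spins are sums of these covariances. Applying (A2) in $\Lambda$ yields

$$\|E_rF-\langle F\rangle\|\le Cr^de^{-m_0(r-k)}\|F\|.\tag{A4}$$

Let $F'$ depend only on spins within distance $k'$ of $x'$. Then

$$|\langle F;F'\rangle|\le Ce^{-(m_0/8)(|x-x'|-2k-2k')}\|F\|\,\|F'\|.\tag{A5}$$

For $|x-x'|\le2(k+k'+1)$ this is the Schwarz inequality. Otherwise it follows from (A4) with $r=|x-x'|-k'-1$.

### 4. Proof of (9) and (10)

With $E_{-1}$ the identity, write

$$\phi_x-\langle\phi_x\rangle=\sum_{r=0}^Lq_r,\qquad q_r=E_{r-1}\phi_x-E_r\phi_x.$$

Then $E_rq_r=0$, and (A4) gives $\|q_r\|\le Ce^{-m_0r/2}$.

At fixed outside spins, define $w^r_y=\partial_y\mathcal N_{B_r}^{-1}q_r$ for $y\in B_r$, and set $w_y^r=0$ otherwise. This field depends only on spins in $B_{r+1}$. It satisfies $\partial^*\cdot w^r=q_r$, and $\|w^r\|\le g^{-1/2}\|q_r\|$ by (A2). Consequently,

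$$\langle\phi_x;F\rangle=\sum_r\langle w^r\cdot\partial F\rangle.$$

The choice $F=\phi_y$ shows that $\sum_r\langle w^r_y\rangle=\chi_{xy}$. Thus (9) holds with $Y_{xy}=\sum_r(w_y^r-\langle w_y^r\rangle)$. By (A5),

$$|\langle Y_{xy}Y_{x'y'}\rangle|\le C\sum_{r\ge|x-y|}\;\sum_{r'\ge|x'-y'|}e^{-m_0(r+r')/4}\,e^{-m_0|x-x'|/8},$$

which gives (10).

### 5. Approach to the bulk susceptibility

Let $B_{r+1}$ be a full cube that avoids the surface, and let $|y-x|\le r/2$. By (A4), $\chi_{xy}$ differs from the mean of $\langle\phi_x;\phi_y\rangle_{B_r}$ by a term exponentially small in $r$.

The derivatives of $\langle\phi_x;\phi_y\rangle_{B_r}$ with respect to outside spins are covariances of the form (A3), with $F=(\phi_x-E_r\phi_x)(\phi_y-E_r\phi_y)$ at fixed outside spins. The conditional variance of $F$ is uniformly bounded, because (A2) bounds centered fourth moments. These derivatives are therefore exponentially small for all outside spins. Since $\langle|\phi_v|\rangle\le C$, we may set the outside spins to zero at an exponentially small cost.

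Sites with $|y-x|>r/2$ are controlled by (A1). Hence

$$\sum_y\chi_{xy}=\chi^{(r)}+O(e^{-mr}),$$

where $\chi^{(r)}$ is the susceptibility at the center of a cube with zero boundary values. Comparing $r$ with $r+1$ shows that $\chi^{(r)}$ converges exponentially to its limit, which is $\chi_b$. Taking $r=z-2$ completes the proof of (11).

## APPENDIX B: BOUNDS ON THE INVERSE MOBILITY

At parallel momentum $\mathbf q$, the operator $D$ becomes $\hat q^2+D_\perp$. Here $\hat q^2=\sum_i(2-2\cos q_i)$, and

$$v\cdot D_\perp v=\tilde c_0v_0^2+\sum_{z=0}^{L-1}(v_{z+1}-v_z)^2,\qquad v_L=0.$$

Let $\mathcal G_q=(\hat q^2+D_\perp)^{-1}$. Comparison with the cases $\tilde c_0=0$ and $\mathbf q=\mathbf 0$ gives

$$\mathcal G_q(z,z)\le\min\{L,\;C/|q|,\;z+1/\tilde c_0\}.$$

By the maximum principle, $0\le\mathcal G_q(z,z')\le\mathcal G_q(z,z)$, with an additional factor $e^{-m|q|(z'-z)}$ for $z'>z$. Thus

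$$\sum_{z'}\mathcal G_q(z,z')^2\le(z+1/\tilde c_0)^2\min\{L,\;z+C/|q|\}.$$

For $d\ge3$ we have $L^{1-d}\sum_{\mathbf q}\min(L,1/|q|)\le C$. Averaging the two bounds over $\mathbf q$ gives (12).

## APPENDIX C: ASYMPTOTICS OF THE LINEAR TERM

We prove (22) for $s\in\mathcal C$ with $|s|\le s_0$ small. Both $\chi$ and $D$ preserve the vectors proportional to $\cos(\mathbf p\cdot\mathbf x_\parallel)$, so the problem is one-dimensional. Write $f=\chi e$ and $J=s\chi+\hat p^2+D_\perp$, so that $b=J^{-1}f$. By (11), $f_z$ decays exponentially, and

$$\sum_zf_z=\chi_1+O(|s|),\qquad \sum_zzf_z=\chi_1\xi_1+O(|s|).$$

Introduce the norm $N(v)^2=\bar v\cdot D_\perp v+|s||v|^2$. Property (iii) and $|\arg s|\le3\pi/4$ imply

$$|\bar v\cdot Jv|\ge N(v)^2/C.\tag{C1}$$

We also have $\tilde c_0|v_0|^2\le N(v)^2$ and $|v_0|^2\le2|v||\nabla v|\le|s|^{-1/2}N(v)^2$. Therefore

$$|v_z|\le(\sqrt{2\beta}+\sqrt z)\,N(v).\tag{C2}$$

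Define $\kappa$ by $2\cosh\kappa-2=\hat p^2+\chi_bs$ with $\operatorname{Re}\kappa>0$. Then $\kappa=\sqrt{p^2+\chi_bs}+O(|s|^{3/2})$, and both $|\kappa|$ and $\operatorname{Re}\kappa$ are of order $|s|^{1/2}$. As a trial solution take

$$b^0_z=\alpha e^{-\kappa z}-\rho_z,\qquad \rho_z=\sum_{z'>z}(z'-z)f_{z'},\qquad \alpha=\frac{\sum_z(1+\tilde c_0z)f_z}{\tilde c_0+e^\kappa-1}.\tag{C3}$$

Here $\rho$ decays exponentially, and $\alpha=A/(\tilde c_0+\kappa)+O(|s|\beta^2)=O(\beta)$. Direct differencing gives

$$-(D_\perp\rho)_z=f_z-\delta_{z0}\sum_{z'}(1+\tilde c_0z')f_{z'},$$

$$(D_\perp+\hat p^2+\chi_bs)\,e^{-\kappa z}=(\tilde c_0+e^\kappa-1)\delta_{z0}+e^{-\kappa L}\delta_{z,L-1}.$$

Thus $Jb^0=f+\varepsilon$, where

$$\varepsilon=s\alpha(\chi-\chi_b)e^{-\kappa z}-(s\chi+\hat p^2)\rho+\alpha e^{-\kappa L}\delta_{z,L-1}.$$

For $z\le L/4$, Eq. (11) shows that $(\chi-\chi_b)e^{-\kappa z}$ is $O(e^{-mz}+|s|^{1/2}e^{-z\operatorname{Re}\kappa})$. For $z>L/4$, the factor $e^{-z\operatorname{Re}\kappa/2}$ is smaller than any power of $|s|$, because $L|s|\ge1$. After decreasing $m$ if necessary, we have for all $z$

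$$|\varepsilon_z|\le C\beta\big(|s|\,e^{-mz}+|s|^{3/2}e^{-m|s|^{1/2}z}\big).\tag{C4}$$

Use (C2) for the first term and $|v|\le|s|^{-1/2}N(v)$ for the second. Since $1/C\le\beta\le|s|^{-1/2}$, we obtain $|\varepsilon\cdot v|\le C\beta|s|^{3/4}N(v)$. By (C1),

$$N(b-b^0)\le C\beta|s|^{3/4}.$$

Together with $|b^0|\le C\beta|s|^{-1/4}$, this proves the bound on $|b|$ in (22).

Because $J$ is symmetric,

$$f\cdot b=f\cdot b^0-\varepsilon\cdot b^0+\varepsilon\cdot J^{-1}\varepsilon.$$

The second term is $O(|s|\beta^2)$ by (C4) and $|b_z^0|\le C\beta$. The third is $O(|s|^{3/2}\beta^2)$. For the first, expanding $e^{-\kappa z}$ gives

$$f\cdot b^0=\alpha\big[A-(\tilde c_0+\kappa)\chi_1\xi_1+O(|s|)\big]-f\cdot\rho=\frac{A^2}{\tilde c_0+\kappa}-A\chi_1\xi_1-f\cdot\rho+O(|s|\beta^2).$$

Replacing $\kappa$ by $\sqrt{p^2+\chi_bs}$ costs $O(|s|^{3/2}\beta^2)$. This proves (22).

## REFERENCES

[1] P. C. Hohenberg and B. I. Halperin, Rev. Mod. Phys. **49**, 435 (1977).

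[2] H. W. Diehl, in *Phase Transitions and Critical Phenomena*, Vol. 10, edited by C. Domb and J. L. Lebowitz (Academic, London, 1986).

[3] H. W. Diehl and H. K. Janssen, Phys. Rev. A **45**, 7145 (1992).

[4] H. W. Diehl, Phys. Rev. B **49**, 2846 (1994).

[5] F. Wichmann and H. W. Diehl, Z. Phys. B **97**, 251 (1995); arXiv:cond-mat/9410036.

[6] M. Pleimling, J. Phys. A **37**, R79 (2004); arXiv:cond-mat/0402574.

[7] M. Gross, A. Gambassi, and S. Dietrich, arXiv:1806.08861; M. Gross, C. M. Rohwer, and S. Dietrich, arXiv:1905.00269.

[8] Y. Li, P. Sala, F. Pollmann, S. Moudgalya, and O. Motrunich, arXiv:2503.14608.

[9] E. Janvresse, C. Landim, J. Quastel, and H.-T. Yau, Ann. Probab. **27**, 325 (1999); C. Gu and L. Yang, arXiv:2509.20797.

[10] C. Landim and H.-T. Yau, Ann. Probab. **31**, 115 (2003).

[11] N. Cancrini, F. Cesi, and C. Roberto, Electron. J. Probab. **10**, 216 (2005).

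[12] B. Helffer and J. Sjöstrand, J. Stat. Phys. **74**, 349 (1994).

[13] H. Mori, Prog. Theor. Phys. **33**, 423 (1965).

[14] H. Spohn, Commun. Math. Phys. **103**, 1 (1986).

[15] D. Bakry and M. Émery, Lecture Notes in Mathematics **1123**, 177 (1985).

[16] N. Grunewald, F. Otto, C. Villani, and M. G. Westdickenberg, Ann. Inst. H. Poincaré Probab. Stat. **45**, 302 (2009).

[17] A. Novick-Cohen, in *Material Instabilities in Continuum Mechanics*, edited by J. M. Ball (Oxford University Press, 1988).

[18] A. J. Bray and M. A. Moore, J. Phys. A **10**, 1927 (1977).

[19] B. Simon, Commun. Math. Phys. **77**, 111 (1980); E. H. Lieb, *ibid.* **77**, 127 (1980); D. Brydges, J. Fröhlich, and T. Spencer, *ibid.* **83**, 123 (1982).

[20] J. Ding, J. Song, and R. Sun, arXiv:2107.09243, Corollary 1.3.

[21] R. Bauerschmidt and B. Dagallier, arXiv:2202.02295, Secs. 2 and 3.

[22] R. Eldan, Geom. Funct. Anal. **23**, 532 (2013); Y. Chen and R. Eldan, arXiv:2203.04163.

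[23] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976).
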